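\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\load}{load}

\title{Asymptotically tight maximin share allocations\\ for XOS agents in multi-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximin share (MMS) fairness for $n$ agents with XOS valuations when the items are the edges of a multi-graph and matter only to their endpoints. We improve the known guarantee of $2/3$ to $1-2/n+2/n^2$, which is within $4/n^2$ of the best possible. More generally, every agent can be given a $1-\frac{2(n-1)}{nd}$ fraction of her $1$-out-of-$d$ share. This fraction is exactly optimal whenever $n$ is even and $n-1$ divides $d$. The guarantee extends to multi-hypergraphs. Our main tool is a weighted and directed form of Haxell's theorem on independent transversals.
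\end{abstract}

\section{Introduction}

When goods cannot be cut, an agent cannot always be promised a $1/n$ fraction of their total value. The \emph{maximin share} (MMS) of Budish~\cite{Budish} replaces this promise by a more modest one: the value of the worst bundle in the agent's own best partition of the goods into $n$ bundles. Even this may be out of reach for additive valuations~\cite{KPW}, so one asks which fraction of it all agents can receive at once. For XOS valuations, no fraction above $1/2$ can be guaranteed in general~\cite{GHSSY}.

\paragraph{Graphical Valuations.}
More is possible when few agents compete for each good. In the model of~\cite{CFKS}, agents are vertices, goods are edges, and only the endpoints of an edge care about it. Christodoulou and Mastrakoulis~\cite{CM} initiated the study of MMS in this model, with parallel edges allowed. They found the optimal ratio for additive valuations (it is $1$) and for subadditive valuations (it is $1/2$). For $n\ge3$ XOS agents they placed it between $2/3$ and $1-\frac{1}{\lceil n/2\rceil+1}$. They also showed that a conjecture arising from~\cite{DLZ} would give a ratio of $1-O(1/\log\log n)$. They left two problems open: closing the XOS gap, and handling goods that matter to more than two agents. To our knowledge, no unconditional guarantee above $2/3$ was known.

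\subsection{Our Contribution}

The $1$-out-of-$d$ share is defined like the MMS, with $d$ bundles in place of $n$. Let $\alpha(n,d)$ be the largest fraction of this share that can be guaranteed in every multi-graph with $n\ge2$ XOS agents. Table~\ref{tab} summarizes our results.

\paragraph{XOS Valuations.}
Our main result (Theorem~\ref{thm:main}) is
\[
\alpha(n,d)\ \ge\ 1-\frac1D,\qquad\text{where } D=\frac{nd}{2(n-1)}.
\]
If $n$ is even, or if $d=n$, the upper bound of~\cite{CM} reads $\alpha(n,d)\le 1-1/\lceil D\rceil$. The two bounds then differ only by the rounding of $D$. In particular, the optimal MMS ratio is
\[
\alpha(n,n)=1-\frac2n+O\!\left(\frac1{n^2}\right),
\]
and $\alpha(n,d)$ is determined exactly when $n$ is even and $n-1$ divides $d$ (Corollary~\ref{cor:tight}). Our MMS ratio exceeds $2/3$ for all $n\ge5$; for $n\le4$ the optimum is given in~\cite{CM}. The proof is topological. We also give a fast randomized algorithm with ratio $1-(4+\varepsilon)/d$, once the agents' partitions are known (Theorem~\ref{thm:alg}).

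\paragraph{Multi-Hypergraphs.}
If every item matters to at most $r$ agents, where $2\le r\le n$, we obtain a $\bigl(1-\frac{2(r-1)}{n}\bigr)$-MMS allocation. No ratio above $1-\frac{r-1}{4n}$ can be guaranteed, so the optimal loss is $\Theta(r/n)$ (Section~\ref{sec:hyper}).

\paragraph{Discussion.}
Our allocations are simple. Each agent selects one bundle of her partition. The agents then line up, and each takes what is left of her bundle. An independent transversal would be a selection with no overlaps at all. We prove a transversal theorem that allows overlaps and charges each one to the later agent, according to her own values (Theorem~\ref{thm:ordered}). It needs no bound on how much harm a single bundle does to the others. This is essential here, because an edge may be negligible to one endpoint and vital to the other.

\begin{table}[t]
\centering
\caption{Guarantees for XOS agents. The first three rows concern multi-graphs, and their upper bounds are from~\cite{CM}. Entries marked $^*$ are conditional on a conjecture.}
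\label{tab}
\small
\begin{tabular}{lccc}
\toprule
 & \textbf{Previous~\cite{CM}} & \textbf{This paper} & \textbf{Cannot be better than}\\
\midrule
MMS ratio & $\frac23$;\quad $1-O(\frac1{\log\log n})^*$ & $1-\frac2n+\frac2{n^2}$ & $1-\frac1{\lceil n/2\rceil+1}$\\[3pt]
Bundles $d$ for ratio $2/3$ & $O(\sqrt n)$ & $6$ & $4$\\[3pt]
Bundles $d$ for ratio $1-1/\ell$ & $O(n^{1-\epsilon_\ell})^*$ & $2\ell$ & $2\ell-2$\\[3pt]
MMS ratio, $r$ agents per item & open & $1-\frac{2(r-1)}n$ & $1-\frac{r-1}{4n}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Further related work}

\paragraph{Maximin Share and $\alpha$-MMS.}
Without the graphical restriction, Li and Sun~\cite{LS} obtain $5/16$-MMS for XOS valuations, and Feige and Fine~\cite{FF} obtain $1/8$-MMS for subadditive valuations. In multi-graphs, Feige~\cite{Feige} gives subadditive agents half of their $1$-out-of-$2$ share.

\paragraph{Independent Transversals.}
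Haxell~\cite{Haxell} proved that a graph of maximum degree $\Delta$, partitioned into parts of size $2\Delta$, has an independent transversal. The exact thresholds for a given number of parts are in~\cite{ST,HS}. Aharoni, Berger and Ziv~\cite{ABZ} showed that the transversal can be drawn at random with uniform marginals. Aharoni, Berger and Kfir~\cite{ABK} proved analogues for acyclic transversals of digraphs. These two papers are the closest predecessors of Theorem~\ref{thm:ordered}. In both, a conflict is either present or absent, whereas our conflicts have sizes that add up.

\paragraph{Topological Methods.}
Engstr\"om~\cite{Engstrom} bounded the connectivity of the complex of partial proper colorings of a graph by deleting faces and passing to links. Black, Cetin, Frick, Pacun and Setiabrata~\cite{BCFPS} applied equivariant topology to that complex in order to split a partitioned graph fairly into independent sets. We follow this scheme, with a labeling in the style of the $\Z_p$-Tucker lemma~\cite{Ziegler}. Engstr\"om's criterion involves second neighborhoods and may require about $\Delta^2$ colors. Our new ingredient is a connectivity bound for weighted conflicts with the right constant (Lemmas~\ref{lem:pivot} and~\ref{lem:conn}). It comes from taking many copies of each vertex and choosing the pivots of the induction carefully.

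\section{Preliminaries}

An instance is a multi-graph $G=(V,E)$, with loops allowed. Its vertices $V=[n]$ are the agents and its edges are the items. We write $E_i$ for the set of edges incident to $i$. Agent $i$ has a valuation $v_i:2^E\to\mathbb R_{\ge0}$ with $v_i(S)=v_i(S\cap E_i)$ for all $S$.

\paragraph{Valuation Classes.}
All valuations are \emph{XOS}, that is, maxima of finitely many nonnegative additive functions. Thus for every agent $i$ and set $B$ there is a \emph{supporting function}: a nonnegative additive $a$ with $a(B)=v_i(B)$ and $a(S)\le v_i(S)$ for all $S$.

\paragraph{Allocations and Orientations.}
An \emph{allocation} is a tuple $(X_1,\dots,X_n)$ of disjoint sets of items. It is an \emph{orientation} if $X_i\subseteq E_i$ for all $i$. We allow items to remain unallocated, since giving each of them to one of its endpoints harms nobody.

\paragraph{Fairness Notions.}
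The $1$-out-of-$d$ share $\mu_i^d$ is the maximum of $\min_t v_i(P_t)$ over all partitions $(P_1,\dots,P_d)$ of $E$. An allocation is \emph{$\alpha$-out-of-$d$ MMS} if $v_i(X_i)\ge\alpha\mu_i^d$ for all $i$. For $d=n$ we call it \emph{$\alpha$-MMS}.

\paragraph{Canonical Partitions.}
As in~\cite{CM}, we fix for each agent a partition of $E_i$ into \emph{canonical bundles} $B_{i,1},\dots,B_{i,d}$, each worth at least $\mu_i^d$ to her. An orientation is \emph{frugal} if every $X_i$ lies inside a single canonical bundle of $i$.

\section{XOS valuations}

We first reduce the allocation problem to a problem about ordered transversals. We then solve that problem, derive the main theorem and compare it with the upper bound. The section ends with the algorithm.

\subsection{Our Tools}

Let $W$ be a finite set of \emph{options}, partitioned into parts $W_1,\dots,W_n$. Let $w:W\times W\to\mathbb R_{\ge0}$ be a weight function, not necessarily symmetric.

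\begin{definition}
An \emph{ordered transversal} is a sequence $(x_1,\dots,x_n)$ containing one option from each part, with the parts in any order. The \emph{loss} of $x_k$ in this sequence is $\sum_{j<k}w(x_k,x_j)$.
\end{definition}

For an allocation instance, let $W_i=\{(i,t):t\in[d]\}$. For $x=(i,t)$, let $B_x=B_{i,t}$, and let $a_x$ be a supporting function of $v_i$ at $B_x$. Define
\begin{equation}\label{eq:w}
w(x,y)=\frac{a_x(B_x\cap B_y)}{a_x(B_x)}
\end{equation}
if $x$ and $y$ belong to different agents and $a_x(B_x)>0$. Otherwise let $w(x,y)=0$. Each edge of $B_x$ lies in at most one canonical bundle of another agent, so
\begin{equation}\label{eq:row}
\sum_{y\in W}w(x,y)\le1\qquad\text{for all }x\in W.
\end{equation}
The use of supporting functions for frugal orientations follows~\cite{CM}.

\begin{lemma}\label{lem:reduce}
If the weights~\eqref{eq:w} admit an ordered transversal in which every loss is at most $\theta$, then there is a frugal $(1-\theta)$-out-of-$d$ MMS orientation.
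\end{lemma}

\begin{proof}
We may assume $\theta\le1$. Give the owner $i$ of $x_k$ the set $X_i=B_{x_k}\setminus\bigcup_{j<k}B_{x_j}$. These sets form a frugal orientation, and
\[
v_i(X_i)\ge a_{x_k}(X_i)\ge a_{x_k}(B_{x_k})-\sum_{j<k}a_{x_k}(B_{x_k}\cap B_{x_j})\ge(1-\theta)\,v_i(B_{x_k})\ge(1-\theta)\mu_i^d.\qedhere
\]
\end{proof}

We also need some standard topology. A \emph{complex} is a finite family of sets, called faces, that contains $\emptyset$ and is closed under taking subsets. We identify it with its geometric realization. For $k\ge0$, a complex is \emph{$k$-connected} if it has a vertex and its homotopy groups up to dimension $k$ vanish. It is $(-1)$-connected if it has a vertex, and every complex is $(-2)$-connected. For complexes on disjoint vertex sets, $A*B=\{\sigma\cup\tau:\sigma\in A,\tau\in B\}$. For a nonempty set $\tau$, we write $2^\tau$ for the complex of its subsets and $\partial\tau$ for the complex of its proper subsets. We use the following facts.

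\begin{itemize}
\item[(T1)] A cone is contractible. If $\Lambda$ is $k$-connected, then $\partial\tau*\Lambda$, which is its $(|\tau|-1)$-fold suspension, is $(k+|\tau|-1)$-connected~\cite[Chapter~4]{Matousek}.
\item[(T2)] If complexes $A$ and $B$ are $k$-connected and $A\cap B$ is $(k-1)$-connected, then $A\cup B$ is $k$-connected~\cite[Lemma~10.3]{Bjorner}.
\item[(T3)] (Dold's theorem~\cite{Dold}; see~\cite[Theorem~6.2.6]{Matousek}.) Let a nontrivial finite group act simplicially on complexes $K$ and $Y$, and freely on their realizations. If $K$ is $k$-connected and $\dim Y\le k$, then there is no continuous equivariant map $K\to Y$.
\end{itemize}

\subsection{Ordered Transversals}

If a random transversal has marginals $p$, the expected weight from $x$ to the whole transversal is $\sum_y p_yw(x,y)$. The next theorem keeps every loss within twice this expectation, with probability one.

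\begin{theorem}\label{thm:ordered}
Let $W_1,\dots,W_n$ partition a finite set $W$, and let $w:W\times W\to\mathbb R_{\ge0}$ be arbitrary. Let $p\in\mathbb R_{\ge0}^W$ satisfy $\sum_{x\in W_i}p_x=1$ for all $i$. Then there is a random ordered transversal that contains each option $x$ with probability $p_x$, and in which every chosen option $x$ always has loss at most
\[
2\sum_{y\in W}p_y\,w(x,y).
\]
\end{theorem}

We will construct $q$ transversals at once, as the color classes of a $q$-coloring, and then let $q$ grow.

\paragraph{Tokens and colors.}
Fix a prime $q$. Choose integers $m_x\in\{\lfloor p_xq\rfloor,\lceil p_xq\rceil\}$ with $\sum_{x\in W_i}m_x=q$ for all $i$. Create $m_x$ \emph{tokens} of each option $x$, and let $U$ be the set of all $nq$ tokens. Put
\[
M_y=2m_y+|W|,\qquad \theta_x=\frac1q\sum_{y\in W}M_y\,w(x,y).
\]

A \emph{placement} is a pair $z=(u,c)$ of a token $u$ and a color $c\in\Z_q$. We write $o(z)$ for the option of its token. A \emph{partial coloring} of $R\subseteq U$ is a set $\sigma$ of placements of distinct tokens of $R$, and $\dom\sigma$ is the set of these tokens. For a finite multiset $\Gamma$ of placements, let
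\[
\load(z,\Gamma)=\sum_{z'\in\Gamma\text{ of the same color as }z}w\bigl(o(z),o(z')\bigr),
\]
counted with multiplicity. We say that $z$ \emph{fits} $\Gamma$ if $\load(z,\Gamma)\le\theta_{o(z)}$. If $z$ fits $\Gamma$, then it fits every sub-multiset of $\Gamma$. We write $+$ for the sum of multisets.

Let $K$ consist of the partial colorings of $U$ whose placements can be ordered so that each one fits the set of its predecessors. Then $K$ is a complex. Our first goal is to show that it is $(|U|-2)$-connected. The induction uses two definitions, in which $R$ is the set of tokens still in play and $\Gamma$ records the placements that earlier steps oblige us to respect.

\begin{definition}[Closed complex]
A complex $L$ of partial colorings of $R$ is \emph{$(R,\Gamma)$-closed} if the following holds. Whenever $\sigma\in L$ and $z$ is a placement of a token in $R\setminus\dom\sigma$ that fits $\Gamma+\sigma$, we have $\sigma\cup\{z\}\in L$.
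\end{definition}

\begin{definition}[Balanced pair]
Given $(R,\Gamma)$, let $\rho_y$ be the number of tokens of option $y$ in $R$. Let $\gamma_y$ be the number of placements $z\in\Gamma$ with $o(z)=y$. Call $y$ \emph{active} if $\rho_y>0$, and let $\kappa$ be the number of active options. The \emph{slack} of $y$ is
\[
s_y=M_y+1-\gamma_y-2\rho_y-\kappa .
\]
The pair $(R,\Gamma)$ is \emph{balanced} if $s_y\ge0$ for all $y\in W$ and, unless $R=\emptyset$, some active option has slack at least $1$.
\end{definition}

Each step of the induction spends one unit of slack on a \emph{pivot} placement. The next lemma shows that removing any nonempty set of tokens provides a unit for the next pivot.

\begin{lemma}\label{lem:pivot}
Let $(R,\Gamma)$ be balanced and $R\ne\emptyset$. There is a placement $z^*$ of a token of $R$ such that
\begin{itemize}
\item[(i)] $z^*$ fits $\Gamma$, and
\item[(ii)] the pair $(R\setminus\dom\tau,\ \Gamma+\tau+\{z^*\})$ is balanced for every nonempty partial coloring $\tau$ of $R$.
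\end{itemize}
\end{lemma}

\begin{proof}
Take an active option $x$ with $s_x\ge1$, and a token $u\in R$ of $x$. Since $\kappa\ge1$ and all slacks are nonnegative, $\gamma_y\le M_y$ for all $y$. Hence
\[
\sum_{c\in\Z_q}\load\bigl((u,c),\Gamma\bigr)=\sum_{y}\gamma_y\,w(x,y)\le q\,\theta_x .
\]
So $z^*=(u,c)$ fits $\Gamma$ for some color $c$, which gives (i).

For (ii), let $t_y$ be the number of tokens of $y$ in $\dom\tau$, and use primes for the new pair. Then $\rho'_y=\rho_y-t_y$ and $\gamma'_y=\gamma_y+t_y+\mathbf 1[y=x]$. Therefore
\[
s'_y=\bigl(s_y-\mathbf 1[y=x]\bigr)+t_y+(\kappa-\kappa'),
\]
and all three terms are nonnegative. If $\kappa'<\kappa$, then every new slack is at least $1$. If $\kappa'=\kappa$, choose $y$ with $t_y\ge1$. This option is still active, and $s'_y\ge1$.
\end{proof}

\begin{lemma}\label{lem:conn}
If $(R,\Gamma)$ is balanced, then every $(R,\Gamma)$-closed complex $L$ is $(|R|-2)$-connected.
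\end{lemma}

\begin{proof}
We use induction on $|R|$.

\medskip\noindent\textbf{Base case, $R=\emptyset$.} Every complex is $(-2)$-connected.

\medskip\noindent\textbf{Induction step.} Let $z^*=(u,c)$ be given by Lemma~\ref{lem:pivot}. Since $z^*$ fits $\Gamma$, we have $\{z^*\}\in L$. So
\[
S=\{\sigma\in L:\sigma\cup\{z^*\}\in L\}
\]
is a subcomplex of $L$, and it is a cone with apex $z^*$.

List the inclusion-minimal members of $L\setminus S$ as $\tau_1,\dots,\tau_N$, putting \emph{those that use the token $u$ last}. They are nonempty, and none contains another. Let $L_j$ be the complex of the faces of $L$ that contain none of $\tau_1,\dots,\tau_j$. Then $L_0=L$, $L_N=S$ and $\tau_j\in L_{j-1}$. Define
\[
R_j=R\setminus\dom\tau_j,\qquad \Gamma_j=\Gamma+\tau_j+\{z^*\},\qquad
\Lambda_j=\{\sigma:\sigma\cap\tau_j=\emptyset,\ \sigma\cup\tau_j\in L_{j-1}\}.
\]
The link $\Lambda_j$ is a complex of partial colorings of $R_j$.

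\begin{claim}\label{clm:link}
The complex $\Lambda_j$ is $(R_j,\Gamma_j)$-closed.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:link}]
Let $\sigma\in\Lambda_j$, and let $z$ be a placement of a token in $R_j\setminus\dom\sigma$ that fits $\Gamma_j+\sigma$. Then $z$ fits $\Gamma+(\sigma\cup\tau_j)$. Since $L$ is closed, $\sigma\cup\tau_j\cup\{z\}\in L$. We must show that this face contains no $\tau_h$ with $h<j$.

Suppose that it does. As $\sigma\cup\tau_j\in L_{j-1}$, we have $z\in\tau_h$. The token of $z$ is not $u$. Otherwise $\tau_h$ would use $u$, hence so would $\tau_j$ by the order of the list, and $u$ would not belong to $R_j$.

Let $\eta=\tau_h\setminus\{z\}$, so that $\eta\subseteq\sigma\cup\tau_j$. By the minimality of $\tau_h$ we have $\eta\in S$, that is, $\eta\cup\{z^*\}\in L$. This face does not use the token of $z$. Moreover, $z$ fits $\Gamma+(\eta\cup\{z^*\})$, which is a sub-multiset of $\Gamma_j+\sigma$. Since $L$ is closed,
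\[
\tau_h\cup\{z^*\}=\eta\cup\{z^*\}\cup\{z\}\in L .
\]
Thus $\tau_h\in S$, a contradiction.
\end{proof}

The pair $(R_j,\Gamma_j)$ is balanced by Lemma~\ref{lem:pivot}. By Claim~\ref{clm:link} and the induction hypothesis, $\Lambda_j$ is $(|R|-|\tau_j|-2)$-connected. From the definitions,
\[
L_{j-1}=L_j\cup(2^{\tau_j}*\Lambda_j),\qquad L_j\cap(2^{\tau_j}*\Lambda_j)=\partial\tau_j*\Lambda_j .
\]
By (T1), the cone $2^{\tau_j}*\Lambda_j$ is contractible and the intersection is $(|R|-3)$-connected. By (T2), if $L_j$ is $(|R|-2)$-connected, then so is $L_{j-1}$. Starting from the cone $L_N=S$, we conclude that $L_0=L$ is $(|R|-2)$-connected.
\end{proof}

Connectivity and symmetry together force a coloring in which no part repeats a color.

\begin{lemma}\label{lem:rainbow}
The complex $K$ has a face in which, for every $i$, the $q$ tokens of part $W_i$ receive all $q$ colors.
\end{lemma}

\begin{proof}
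The complex $K$ is $(U,\emptyset)$-closed, because a placement that fits a face can be put at the end of its order. The pair $(U,\emptyset)$ is balanced, because every slack equals $|W|+1-\kappa\ge1$. By Lemma~\ref{lem:conn}, $K$ is $(nq-2)$-connected.

Let $Y$ be the complex on $[nq-1]\times\Z_q$ whose faces are the sets of pairs with distinct first coordinates. Its dimension is $nq-2$. The group $\Z_q$ acts on $K$ by adding the same element to all colors, and on $Y$ by adding it to all second coordinates. A nonzero shift maps no nonempty face to itself, so both actions are free on the realizations.

Suppose that the lemma fails. For a nonempty $\sigma\in K$, let $C_i(\sigma)$ be the set of colors that $\sigma$ gives to tokens of part $W_i$. By our assumption,
\[
\ell(\sigma):=\sum_{i=1}^n|C_i(\sigma)|\in[nq-1].
\]
Fix one token $u_i$ of each part. Let $i$ be the least index with $C_i(\sigma)\neq\emptyset$, and define $\chi(\sigma)\in\Z_q$ as follows.
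\begin{itemize}
\item If $C_i(\sigma)\ne\Z_q$, let $\chi(\sigma)=|C_i(\sigma)|^{-1}\sum_{c\in C_i(\sigma)}c$, computed in the field $\Z_q$.
\item If $C_i(\sigma)=\Z_q$, then all $q$ tokens of the part are colored. Let $\chi(\sigma)$ be the color of $u_i$.
\end{itemize}
Adding $g$ to all colors preserves $\ell(\sigma)$ and adds $g$ to $\chi(\sigma)$. If $\sigma\subseteq\sigma'$ and $\ell(\sigma)=\ell(\sigma')$, then $C_i(\sigma)=C_i(\sigma')$ for all $i$, and so $\chi(\sigma)=\chi(\sigma')$ in both cases.

Hence $\sigma\mapsto(\ell(\sigma),\chi(\sigma))$ sends every chain of nonempty faces of $K$ to a face of $Y$. It is therefore an equivariant simplicial map from the barycentric subdivision of $K$ to $Y$. This contradicts (T3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Take the face from Lemma~\ref{lem:rainbow}, ordered as in the definition of $K$. Each color class contains exactly one token of each part. In the inherited order, it gives an ordered transversal in which each chosen option $x$ has loss at most $\theta_x$. Option $x$ occurs in exactly $m_x$ classes. A uniformly random color thus gives a distribution $\pi_q$ on ordered transversals with marginals $m_x/q$.

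Let $q\to\infty$ through the primes, keeping $W$ fixed. Then $m_x/q\to p_x$ and $\theta_x\to2\sum_yp_yw(x,y)$. There are finitely many ordered transversals, so a subsequence of $(\pi_q)$ converges to a distribution $\pi$ with marginals $p$. An ordered transversal in the support of $\pi$ lies in the support of $\pi_q$ for infinitely many $q$. Its losses therefore satisfy the limiting bounds.
\end{proof}

\subsection{Many Agents}

Uniform marginals in Theorem~\ref{thm:ordered} already give the ratio $1-2/d$. We reduce the loss by a further factor of $(n-1)/n$ by letting each agent occasionally choose an empty bundle.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $d\ge1$, every multi-graph with $n$ XOS agents has a frugal $\bigl(1-\frac{2(n-1)}{nd}\bigr)$-out-of-$d$ MMS orientation. In particular, it has a $\bigl(1-\frac2n+\frac2{n^2}\bigr)$-MMS orientation.
\end{theorem}

\begin{proof}
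Take the options and weights of~\eqref{eq:w}. Add a dummy option to each part, with weight $0$ to and from every option. Fix $\beta$ with $\frac{n-1}{nd}<\beta\le\frac1d$. Set $p_x=\beta$ for the original options and $p_x=1-d\beta$ for the dummies.

By Theorem~\ref{thm:ordered} and~\eqref{eq:row}, there is a random ordered transversal with marginals $p$ in which all losses are at most $2\beta$. Its expected number of dummies is $n(1-d\beta)<1$. Hence some outcome contains no dummy.

Now let $\beta$ decrease to $\frac{n-1}{nd}$. Since there are finitely many ordered transversals, one of them has no dummy and has all losses at most $\frac{2(n-1)}{nd}$. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\subsection{Upper Bound}

The following impossibility result is due to Christodoulou and Mastrakoulis. It builds on the extremal graphs of~\cite{ST,HS}.

\begin{theorem}[{\cite[Section~4.6]{CM}}]\label{thm:upper}
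For even $n\ge2$ we have $\alpha(n,d)\le1-1\big/\bigl\lceil\frac{nd}{2(n-1)}\bigr\rceil$. For all $n\ge2$ we have $\alpha(n,n)\le1-\frac1{\lceil n/2\rceil+1}$.
\end{theorem}

\begin{corollary}\label{cor:tight}
The following statements hold.
\begin{itemize}
\item[(i)] If $n$ is even and $n-1$ divides $d$, then $\alpha(n,d)=1-\frac{2(n-1)}{nd}$.
\item[(ii)] For all $n\ge2$,
\[
1-\frac2{n+1}\ <\ 1-\frac2n+\frac2{n^2}\ \le\ \alpha(n,n)\ \le\ 1-\frac2{n+3}.
\]
In particular, the MMS ratio of Theorem~\ref{thm:main} is within $4/n^2$ of the optimum.
\item[(iii)] For every integer $\ell\ge2$, the least $d$ such that $\alpha(n,d)\ge1-1/\ell$ for all $n$ lies between $2\ell-2$ and $2\ell$.
\end{itemize}
\end{corollary}

\begin{proof}
We combine Theorems~\ref{thm:main} and~\ref{thm:upper}. In (i), the number $\frac{nd}{2(n-1)}$ is an integer, so the bounds coincide. For (ii), use $(n-1)(n+1)<n^2$ and $\lceil n/2\rceil+1\le(n+3)/2$. The outer terms differ by $\frac4{(n+1)(n+3)}$. For (iii), $d=2\ell$ suffices by Theorem~\ref{thm:main}. If $d\le2\ell-3$, then $\bigl\lceil\frac{nd}{2(n-1)}\bigr\rceil\le\ell-1$ for all large even $n$.
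\end{proof}

Part (i) also shows that the factor $2$ in Theorem~\ref{thm:ordered} cannot be lowered.

\subsection{An Efficient Algorithm}

The proof above does not give an efficient algorithm. At the price of roughly doubling the loss, random backtracking does. The analysis adapts the entropy-compression arguments of~\cite{MT,GKM}. The constant $4$ is the one familiar from counting independent transversals~\cite{WW}.

\begin{theorem}\label{thm:alg}
Let $0<\varepsilon\le1$. Given the canonical bundles and their supporting functions, a randomized algorithm finds a frugal $\bigl(1-\frac{4+\varepsilon}d\bigr)$-out-of-$d$ MMS orientation in $O(n/\varepsilon)$ expected rounds, each taking polynomial time.
\end{theorem}

\begin{proof}
Use the weights~\eqref{eq:w} and let $\theta=(4+\varepsilon)/d$. We keep a list of options, initially empty, and write $T$ for its underlying set. In each round, take the least agent $i$ with no option in the list. Draw $x\in W_i$ uniformly, and let $\lambda=\sum_{y\in T}w(x,y)$.
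\begin{itemize}
\item If $\lambda\le\theta$, append $x$ to the list. We call this a \emph{success}.
\item Otherwise discard $x$ and delete one $y\in T$, chosen with probability $w(x,y)/\lambda$. If $y\in W_j$, we call this an \emph{$(i,j)$-failure}.
\end{itemize}
All losses in the list stay at most $\theta$. When it has $n$ entries, we stop and apply Lemma~\ref{lem:reduce}.

Let $\omega_{ij}=\frac1{\theta d^2}\sum_{x\in W_i,y\in W_j}w(x,y)$. By~\eqref{eq:row}, $\sum_j\omega_{ij}\le\frac1{4+\varepsilon}$. A \emph{record} $h$ states, for each round so far, whether it was a success or an $(i,j)$-failure. It determines which agents are in the list, and hence which agent moves next. Let $\omega(h)$ be the product of the $\omega_{ij}$ over its failures. We claim that
\[
\Pr[\text{the record is $h$ and the current set is }T]\le\omega(h)\,d^{-|T|}.
\]
This holds at the start. After a success, $T$ has only one possible predecessor, which is smaller by one and leads to $T$ with probability at most $1/d$. After an $(i,j)$-failure, the possible predecessors are the sets $T\cup\{y\}$ with $y\in W_j$. Their transition probabilities sum to at most $\sum_{x\in W_i,y\in W_j}\frac{w(x,y)}{\theta d}=d\,\omega_{ij}$. The claim follows by induction. Summing over the at most $d^{|T|}$ sets consistent with $h$ gives $\Pr[h]\le\omega(h)$.

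Fix which of the first $t$ rounds are failures, and say there are $F$ of them. The corresponding records have total probability at most $(4+\varepsilon)^{-F}$. The list then has $t-2F\le n$ entries, so $F\ge(t-n)/2$. Thus the algorithm performs at least $t$ rounds with probability at most
\[
2^t(4+\varepsilon)^{-(t-n)/2}\le5^{n/2}(1+\varepsilon/4)^{-t/2}.
\]
The expected number of rounds is therefore $O(n/\varepsilon)$.
\end{proof}

\section{Multi-hypergraphs}\label{sec:hyper}

In a multi-hypergraph of \emph{rank} $r$, every item has at most $r$ endpoints. All other definitions stay the same. We give a guarantee and then an impossibility result of the same order.

\begin{theorem}\label{thm:hyper}
Let $2\le r\le n$. Every multi-hypergraph of rank $r$ with $n$ XOS agents has a frugal $\bigl(1-\frac{2(r-1)(n-1)}{nd}\bigr)$-out-of-$d$ MMS orientation.
\end{theorem}

\begin{proof}
Each item of $B_x$ now lies in at most $r-1$ canonical bundles of other agents. So~\eqref{eq:row} holds with $r-1$ in place of $1$. The proof of Theorem~\ref{thm:main} then applies, with losses at most $2\beta(r-1)$.
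\end{proof}

\begin{theorem}\label{thm:hyperupper}
Let $2\le r\le n$ and $k=\lceil d/(r-1)\rceil$. There is a multi-hypergraph of rank $r$ with $n$ XOS agents that has no $\alpha$-out-of-$d$ MMS allocation for any $\alpha>1-\frac1{2k}$.
\end{theorem}

\begin{proof}
The items are the pairs $(j,z)\in[r-1]\times[k]^r$, each with endpoints $1,\dots,r$. The other agents value nothing. For $i\in[r]$, $j\in[r-1]$ and $s\in[k]$, define
\[
A_{i,j,s}=\{(j,z):z_i=s\},\qquad v_i(S)=k^{-(r-1)}\max_{j,s}|S\cap A_{i,j,s}|.
\]
These valuations are XOS. Agent $i\le r$ has $(r-1)k\ge d$ disjoint sets of value $1$, and no set is worth more. Hence $\mu_i^d=1$.

Given an allocation, choose for each $i\le r$ a set $A_{i,j_i,s_i}$ attaining the maximum in $v_i(X_i)$. Two of these $r$ agents have the same index $j_i$, so their chosen sets share $k^{r-2}$ items. One of the two misses at least half of the shared items. Her value is at most $1-\frac1{2k}$.
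\end{proof}

For $d=n$ we have $k\le2n/(r-1)$. The optimal MMS ratio in rank $r$ therefore lies between $1-\frac{2(r-1)}n$ and $1-\frac{r-1}{4n}$.

\section{Conclusions and Open Problems}

In the worst case, XOS agents in a multi-graph must give up a fraction $2/n+O(1/n^2)$ of their maximin shares. In a multi-hypergraph of rank $r$ the fraction is $\Theta(r/n)$. Both guarantees follow from one theorem on ordered transversals. The following questions remain.

\begin{itemize}
\item \textbf{The Rounding Gap.} We have not determined $\alpha(n,n)$ exactly for $n\ge5$. We conjecture that it equals the upper bound $1-\frac1{\lceil n/2\rceil+1}$ of~\cite{CM}. Our orientations always give a contested edge to the earlier agent, and closing the gap may require a more flexible rule.
\item \textbf{Sharper Constants.} What is the leading constant of the loss for rank $r\ge3$? Can the ratio of Theorem~\ref{thm:main} be attained in polynomial time, given the canonical bundles and their supporting functions?
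\end{itemize}

\end{document}
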